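# The exact rate in the multiple pointwise ergodic theorem for semisimple group actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rühr and Shi proved that multiple ergodic averages of commuting elements of a semisimple Lie group converge almost surely, with error $N^{-1/2}\log^{3/2+\varepsilon}N$ in the partially hyperbolic case. We remove the commutativity assumption and replace their bound by an exact law of the iterated logarithm, valid along every non-clustered sequence of times. The resulting rate $\sqrt{\log\log N/N}$ is optimal. We also obtain sharp rates for nilmanifold automorphisms and the sharp exponent for slowly mixing Young towers.

## 1. Introduction

### Setting

Let $H$ be a noncompact connected semisimple Lie group with finite centre. Let it act measurably on a standard probability space $(X,\mu)$, preserving $\mu$. We assume a *strong spectral gap*: no noncompact simple factor of $H$ has almost invariant vectors in $L^2_0(X)$. The main example is $X=G/\Gamma$, where $\Gamma$ is a lattice in a connected Lie group $G\supset H$.

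Give $\mathfrak h=\operatorname{Lie}(H)$ the inner product defined by the Killing form and a Cartan involution. Let $\|g\|$ be the operator norm of $\operatorname{Ad}g$. Then $\|g\|=\|g^{-1}\|\ge1$, and
$$d(g,h)=\log\|gh^{-1}\|$$
is a right-invariant pseudometric. An element $g$ is *quasi-unipotent* if all eigenvalues of $\operatorname{Ad}g$ have modulus one.

Fix $0<\theta\le1$. Let $\mathcal B$ be the space of real functions with
$$\|f\|_{\mathcal B}=\|f\|_\infty+\sup_{0\ne Y\in\mathfrak h}|Y|^{-\theta}\|f\circ\exp Y-f\|_1<\infty .$$
On $G/\Gamma$ it contains $C_c^\infty(X)$, and also the indicators of compact sets with smooth boundary.

Let $R$ be $\mathbb N$ or $\mathbb Z$. A sequence $(r_n)$ in $R$ is *non-clustered* if it takes each value a uniformly bounded number of times. It need not be monotone. Given such a sequence, $h_1,\dots,h_\ell\in H$ and $f_1,\dots,f_\ell\in\mathcal B$, put
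$$F_n(x)=\prod_{i=1}^\ell f_i(h_i^{r_n}x),\qquad E_N=\sum_{n\le N}F_n-N\prod_{i=1}^\ell\mu(f_i),\qquad \sigma_N^2=\operatorname{Var}E_N .$$

Let $h_0$ be the identity. We call $(h_1,\dots,h_\ell)$ *divergent* if $\|h_i^rh_j^{-r}\|\to\infty$ as $|r|\to\infty$ in $R$, for all $0\le i<j\le\ell$. We call it *exponentially divergent* if these norms grow exponentially. For commuting elements, these conditions say respectively that all $h_i$ and $h_ih_j^{-1}$ ($i\neq j$) generate unbounded groups, and that none of them is quasi-unipotent.

### Previous results

Rühr and Shi [RS, Theorem 1.1] treat $X=G/\Gamma$, $f_i\in C_c^\infty(X)$ and **commuting** $h_i$. They prove that almost surely

- $E_N=o(N^{1-\varepsilon})$ for some $\varepsilon>0$, if the tuple is divergent;
- $E_N=o(N^{1/2}\log^{3/2+\varepsilon}N)$ for every $\varepsilon>0$, if it is exponentially divergent.

To my knowledge these are the best known bounds in that generality. The closest related results are the following.

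- For ordinary Birkhoff sums ($\ell=1$, $r_n=n$), martingale methods give the law of the iterated logarithm (LIL) for diagonal flows on the space of lattices [LB] and for nilmanifold automorphisms [GS].
- For multiple sums of a single fast mixing process, Kifer [K] proved a strong approximation and a version of the LIL at times $n,2n,\dots,\ell n$. Hafouta [H] proved cumulant bounds and moderate deviations, also at polynomial and certain exponential times.
- Björklund, Einsiedler and Gorodnik [BEG] proved exponential mixing of each fixed order on $G/\Gamma$. Wang [W] obtained explicit rates for partially hyperbolic actions. Björklund and Gorodnik [BG] deduced central limit theorems from [BEG].
- A recent preprint [O] establishes almost sure convergence at times $n,\dots,\ell n$ for every invertible mixing transformation, without a rate.

### New results

**Theorem 1.** *Let $h_1,\dots,h_\ell\in H$, not necessarily commuting. Let $f_i\in\mathcal B$, and let $(r_n)$ be non-clustered.*

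**(a)** *If the tuple is exponentially divergent, then $\sigma_N^2=O(N)$ and, for each sign,*
$$\limsup_{N\to\infty}\left(\frac{\pm E_N}{\sqrt{2N\log\log N}}-\frac{\sigma_N}{\sqrt N}\right)=0\quad\text{a.s.}\tag{1}$$
*In particular, for almost every $x$,*
$$\frac1N\sum_{n\le N}\prod_{i=1}^\ell f_i(h_i^{r_n}x)=\prod_{i=1}^\ell\mu(f_i)+O_x\left(\sqrt{\frac{\log\log N}{N}}\right).$$

**(b)** *This rate is optimal. If $X=G/\Gamma$, then for every exponentially divergent tuple and every non-clustered sequence there are $f_i\in C_c^\infty(X)$ with $\liminf\sigma_N^2/N>0$.*

**(c)** *If the tuple is divergent, then $E_N=O_x(N^{1-\varepsilon})$ almost surely, where $\varepsilon>0$ depends only on the action, $\theta$ and $\ell$.*

**(d)** *For an arbitrary tuple write $F_n=W_nY_n$, where $W_n$ collects the factors with $h_i$ quasi-unipotent and $Y_n$ collects the others. Then almost surely*
$$\sum_{n\le N}F_n=\sum_{n\le N}\mu(Y_n)W_n+O_x\big(\sqrt{N\log\log N}\big).$$

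Part (d) gives the square-root rate in mixed cases. Suppose the non-quasi-unipotent $h_i$ form an exponentially divergent tuple, and one of the corresponding $f_i$ has mean zero. Then $\sum|\mu(Y_n)|<\infty$ by (4) below, so $E_N=O_x(\sqrt{N\log\log N})$ whatever the remaining elements are. Here [RS, Theorem 1.1] gives at best $N^{1-\varepsilon}$. I do not determine the optimal exponent in (c) when all $h_i$ are quasi-unipotent.

**Corollary 2.** *In (a), suppose that $R=\mathbb N$ and all $\mu(f_i)=0$. If $r_n$ is the $n$-th prime, or a polynomial in $n$ of degree at least two, then almost surely*
$$\limsup_{N\to\infty}\frac{\pm\sum_{n\le N}\prod_if_i(h_i^{r_n}x)}{\sqrt{2N\log\log N}}=\prod_{i=1}^\ell\|f_i\|_2 .$$
*For $r_n=n$ the constant is $(\sum_{m\in\mathbb Z}\chi(m))^{1/2}$, where $\chi(m)=\prod_i\mu(f_i\cdot f_i\circ h_i^m)$.*

For example, this applies on $\mathrm{SL}_2(\mathbb R)/\mathrm{SL}_2(\mathbb Z)$ to any hyperbolic matrices with distinct absolute traces, even if they generate a free group.

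We also sharpen Example 1.6 and Theorem 1.8 of [RS]. Below $h$ is a single transformation, and $E_N,\sigma_N$ are defined with $h_i=h^{m_i}$ for distinct nonzero integers $m_i$.

**Theorem 3.** **(a)** *If $h$ is an ergodic automorphism of a compact nilmanifold and the $f_i$ are Hölder, then $\sigma_N^2=O(N)$ and (1) holds.*

**(b)** *Let $h$ be any probability-preserving map, let $m_i,r_n>0$, and let $0<\delta<1$. Suppose the $f_i$ are bounded and $|\operatorname{Cov}(\varphi\circ h^n,f_i)|\le Cn^{-\delta}\|\varphi\|_\infty$ for all $\varphi\in L^\infty$ and $n\ge1$. Then $E_N=O_x(N^{1/(1+\delta)+\varepsilon})$ almost surely, for every $\varepsilon>0$. The exponent $1/(1+\delta)$ is optimal.*

In the situation of (b), [RS] obtains the larger exponent $1-\delta/2$.

### Method

Moments of a fixed order lose a power of $\log N$ in the Borel–Cantelli argument. As in the work of Erdős and Gál on lacunary series, we therefore use moments whose order grows with $N$. Section 2 carries out the induction of [BEG] and the clustering argument of [BG] in a single normed algebra, with explicit dependence on the order $k$. The resulting decorrelation length $\exp(Ck^3)$ is too large to give factorial cumulant bounds like those of [H]. Section 3 shows that it nevertheless gives both halves of the LIL, without a filtration or stationarity.

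## 2. Multiple mixing with control of the order

Constants in this section depend only on the action and on $\theta$. The definition of $\mathcal B$ gives
$$\|ff'\|_{\mathcal B}\le\|f\|_{\mathcal B}\|f'\|_{\mathcal B},\qquad \|f\circ g\|_{\mathcal B}\le\|g\|\,\|f\|_{\mathcal B}.\tag{2}$$

We use three known facts; see [BEG, §1.1 and Lemma 2.1]. The first is the decay of matrix coefficients, in the form due to Katok and Spatzier.

1. There are $\delta_0>0$ and an $L^2$-Sobolev norm $\mathcal S$ of finite order along $H$ such that $|\langle v\circ g,w\rangle|\ll\|g\|^{-\delta_0}\mathcal S(v)\mathcal S(w)$ for smooth vectors $v,w\in L_0^2(X)$.
2. For each $g$ there is an ad-nilpotent unit vector $Z\in\mathfrak h$ with $|\operatorname{Ad}(g)Z|=\|g\|$.
3. For ad-nilpotent $Y$ we have $\max(1,|Y|)\ll\|\exp Y\|\ll\max(1,|Y|)^{\dim H}$.

Suppose $\|f\|_{\mathcal B}\le1$. Convolution with a bump function on $H$ at scale $\rho$ changes $f$ by $O(\rho^\theta)$ in $L^1$. It does not increase the supremum norm, and it produces a function of Sobolev norm $O(\rho^{-C})$. Taking $\rho$ to be a small negative power of $\|g\|$ in fact 1, we find $0<\tau<\theta$ with
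$$|\operatorname{Cov}(f\circ g,f')|\ll\|g\|^{-\tau}\|f\|_{\mathcal B}\|f'\|_{\mathcal B}.\tag{3}$$

**Proposition 4.** *There is $C_0\ge2$ such that the following holds with $A_k=C_0^k(k!)^3$. Let $t\ge1$ and $\|f_i\|_{\mathcal B}\le1$ for $1\le i\le k$. If $d(g_i,g_j)\ge A_kt$ for all $i\ne j$, then*
$$\Big|\mu\Big(\prod_{i}f_i\circ g_i\Big)-\prod_i\mu(f_i)\Big|\le e^{-t}.$$

*Proof.* We induct on $k$, the case $k=1$ being trivial. Put $Q=e^{C_1kt}$. The constant $C_1\ge1$ is chosen at the end, and we take $C_0=C_1(C_2+2)$. The constant $C_2$ below and all implied constants are independent of $C_1,k,t$.

Apply fact 2 to $g_1g_2^{-1}$ and transport the resulting vector by $\operatorname{Ad}(g_2^{-1})$. This gives an ad-nilpotent $Z$ such that the vectors $Z_i=\operatorname{Ad}(g_i)Z$ satisfy
$$\max|Z_i|/\min|Z_i|\ge e^{A_kt}\ge Q^{2k}.$$
Relabel so that $|Z_1|\ge\dots\ge|Z_k|$. Let $p<k$ be the first index with $|Z_p|\ge Q^2|Z_{p+1}|$, and rescale $Z$ so that $|Z_p|=Q$. Then
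$$Q\le|Z_i|\le Q^{2k}\quad(i\le p),\qquad |Z_i|\le Q^{-1}\quad(i>p).$$

Put $u_s=\exp(sZ)$ and
$$\Phi=\prod_{i\le p}f_i\circ g_i,\quad \Psi=\prod_{i>p}f_i\circ g_i,\quad m=\prod_{i\le p}\mu(f_i),\quad \bar\Phi=\int_0^1\Phi\circ u_s\,ds.$$
Since $g_iu_s=\exp(sZ_i)g_i$, we have $\|\Psi\circ u_s-\Psi\|_1\le kQ^{-\theta}$ for $|s|\le1$. Invariance of $\mu$ therefore gives
$$|\mu(\Phi\Psi)-m\mu(\Psi)|\le kQ^{-\theta}+\|\bar\Phi-m\|_2 .$$

Next, $\Phi\cdot\Phi\circ u_s=\prod_{i\le p}f_{i,s}\circ g_i$, where $f_{i,s}=f_i\cdot f_i\circ\exp(sZ_i)$. By (2) and fact 3, $\prod_{i\le p}\|f_{i,s}\|_{\mathcal B}\le Q^{C_2k^2}$ for $|s|\le1$. Put $t'=(C_2k^2+1)\log Q$. Our choice of $C_0$ ensures $A_{k-1}t'\le A_kt$, so the induction hypothesis applies with $t'$. It bounds each of
$$\Big|\mu(\Phi\cdot\Phi\circ u_s)-\prod_{i\le p}\mu(f_{i,s})\Big|,\qquad|\mu(\Phi)-m|,\qquad\Big|\mu(\Psi)-\prod_{i>p}\mu(f_i)\Big|$$
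by $Q^{-1}$.

By (3) and fact 3, $|\mu(f_{i,s})-\mu(f_i)^2|\ll(|s|Q)^{-\tau}$ for $i\le p$. Both $\mu(f_{i,s})$ and $\mu(f_i)^2$ lie in $[-1,1]$, and $\tau<1$. Hence
$$\|\bar\Phi-m\|_2^2=\int_{-1}^1(1-|s|)\big(\mu(\Phi\cdot\Phi\circ u_s)-m^2\big)ds-2m(\mu(\Phi)-m)\ll kQ^{-\tau}.$$
The total error is $O(kQ^{-\tau/2})$. For a sufficiently large $C_1$, this is at most $e^{-t}$ for all $k$ and $t$. ∎

**Proposition 5.** *There is $C$ such that the following holds with $B_k=\exp(Ck^3)$. Let $t\ge1$, $\|f_i\|_{\mathcal B}\le1$ and $\{1,\dots,k\}=I\sqcup J$. If $d(g_i,g_j)\ge B_kt$ for all $i\in I$ and $j\in J$, then*
$$\Big|\operatorname{Cov}\Big(\prod_{i\in I}f_i\circ g_i,\ \prod_{j\in J}f_j\circ g_j\Big)\Big|\le e^{-t}.$$

*Proof.* Put $L=4k^2A_k$, and choose $C$ so that $L^k\le B_k$ for all $k$. For $0\le\nu\le k$, join $i$ and $j$ when $d(g_i,g_j)<D_\nu:=L^\nu t$. The $k+1$ partitions into connected components get coarser as $\nu$ grows. So for some $\nu<k$ the partitions at levels $\nu$ and $\nu+1$ agree.

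Each component $P$ of this partition lies in $I$ or in $J$ and has diameter at most $kD_\nu$. Distinct components are at distance at least $LD_\nu$. Choose $g_P\in\{g_i:i\in P\}$. By (2),
$$\prod_{i\in P}f_i\circ g_i=f_P\circ g_P,\qquad\|f_P\|_\infty\le1,\qquad \|f_P\|_{\mathcal B}\le e^{|P|kD_\nu}.$$
Apply Proposition 4, with parameter $4k^2D_\nu$, to all components, to those in $I$, and to those in $J$. Each error is at most $e^{-3k^2D_\nu}$, and the main terms cancel in the covariance. So the covariance has modulus at most $3e^{-3t}\le e^{-t}$. ∎

In particular, for fixed $k\ge2$ and arbitrary $f_i\in\mathcal B$, $g_i\in H$,
$$\Big|\mu\Big(\prod f_i\circ g_i\Big)-\prod\mu(f_i)\Big|\ll e^{-\min_{i\ne j}d(g_i,g_j)/A_k}\prod\|f_i\|_{\mathcal B},\tag{4}$$
$$\Big|\operatorname{Cov}\Big(\prod_If_i\circ g_i,\prod_Jf_j\circ g_j\Big)\Big|\ll e^{-\min_{I\times J}d(g_i,g_j)/B_k}\prod\|f_i\|_{\mathcal B}.\tag{5}$$

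## 3. An abstract law of the iterated logarithm

**Theorem 6.** *Let $Y_n$ be real random variables with $|Y_n|\le1$. Suppose there are $b\ge1$ and a symmetric function $\Delta:\mathbb N^2\to[0,\infty)$, vanishing on the diagonal, with the following properties.*

- **(G)** *For all $n$ and all $D\ge1$, $\#\{m:\Delta(n,m)\le D\}\le bD^b$.*
- **(D)** *Let $t\ge1$, let $n_1,\dots,n_k$ be any indices (repetitions allowed), and let $\{1,\dots,k\}=I\sqcup J$. If $\Delta(n_i,n_j)\ge\exp(bk^b)t$ on $I\times J$, then $|\operatorname{Cov}(\prod_IY_{n_i},\prod_JY_{n_j})|\le e^{-t}$.*

*Put $\xi_n=Y_n-\mathbb EY_n$, $S_N=\sum_{n\le N}\xi_n$ and $\sigma_N=\|S_N\|_2$. Then $\sigma_N^2=O(N)$, and (1) holds with $S_N$ in place of $E_N$.*

By (G) and the case $k=2$ of (D),
$$V:=\sup_n\sum_m|\mathbb E\xi_n\xi_m|<\infty.\tag{6}$$
Hence $\|\sum a_n\xi_n\|_2^2\le V\sum a_n^2$, and in particular $\sigma_N^2\le VN$. Let $\gamma$ be a standard normal variable, and put
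$$K=K(N)=2\big\lfloor(\log N)^{1/(2b+2)}\big\rfloor .$$

**Lemma 7.** *Let $T=\sum_{n\le N}a_n\xi_n$ with $\sum a_n^2\le1$ and $\max|a_n|\le N^{-1/10}$, and let $v=\|T\|_2$. For large $N$, uniformly in $(a_n)$,*
$$|\mathbb ET^k-v^k\mathbb E\gamma^k|\le N^{-1/20}\qquad(1\le k\le K).$$

*Proof.* For $3\le k\le K$, the $k$-th cumulant of $T$ is
$$\kappa_k(T)=\sum_{n_1,\dots,n_k\le N}a_{n_1}\cdots a_{n_k}\,\kappa(Y_{n_1},\dots,Y_{n_k}),$$
where
$$\kappa(Y_{n_1},\dots,Y_{n_k})=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{P\in\pi}\mathbb E\prod_{i\in P}Y_{n_i}$$
and $\pi$ runs over the partitions of $\{1,\dots,k\}$. The absolute values of the coefficients in the last sum add up to at most $k^{2k}$.

Put $t=2K\log N$ and $D=\exp(bK^b)t$. Given a tuple $(n_i)$, join $i$ and $j$ when $\Delta(n_i,n_j)\le D$.

Suppose this graph splits into two nonempty sets $I,J$ with no edges between them. Replace each $\mathbb E\prod_P$ by $\mathbb E\prod_{P\cap I}\cdot\mathbb E\prod_{P\cap J}$. By (D), each factor changes by at most $e^{-t}$. The new expression is a joint cumulant of two independent families, so it is zero. Thus the disconnected tuples contribute at most $N^kk^{2k+1}e^{-t}\le N^{-1}$ in total.

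The number of connected tuples with one prescribed coordinate is at most $k^k(bD^b)^k$, as one sees by choosing a spanning tree and using (G). Since $\prod|a_{n_i}|\le k^{-1}\sum|a_{n_i}|^k$, the connected tuples contribute at most
$$(K^3bD^b)^K\sum_n|a_n|^k\le N^{-1/10+o(1)}.$$
Here we used $K\log(K^3bD^b)\ll K^{b+1}+K\log\log N=o(\log N)$.

Finally, $\mathbb ET^k=\sum_\pi\prod_{P\in\pi}\kappa_{|P|}(T)$, with $\kappa_1=0$ and $\kappa_2=v^2\le V$. The partitions into pairs give $v^k\mathbb E\gamma^k$. The others give at most $K^K(1+V)^KN^{-1/10+o(1)}\le N^{-1/20}$. ∎

In particular, for even $k\le K$,
$$\|T\|_k\le v\|\gamma\|_k+1\le\sqrt{Vk}+1.\tag{7}$$

From now on $M$ runs over the powers of two, and $k_M=2\lceil\log\log M\rceil$. Note that $4\le k_M\le K(M)$ for large $M$.

**Lemma 8.** *Let $\zeta_n$ be random variables with $|\zeta_n|\le2$. Suppose that for all large $M$ and all intervals $I\subset[1,M]$ with $|I|\ge\sqrt M$,*
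$$\Big\|\sum_{n\in I}\zeta_n\Big\|_{k_M}\le C\sqrt{k_M|I|}.$$
*Fix an integer $q\ge0$, and let $N'$ be $N$ rounded down to a multiple of $2^{-q}M$. Then almost surely, for all large $M$,*
$$\max_{N<M}\Big|\sum_{N'<n\le N}\zeta_n\Big|\le C'2^{-q/4}\sqrt{M\log\log M},$$
*where $C'$ is independent of $q$. In particular, taking $q=0$, we get $\sum_{n\le N}\zeta_n=O(\sqrt{N\log\log N})$ almost surely.*

*Proof.* Write $k=k_M$. The interval $(N',N]$ is a disjoint union of at most one dyadic interval of each length $2^{-l}M\ge\sqrt M$ with $l>q$, and a remainder of length at most $2\sqrt M$. There are $2^l$ dyadic intervals of length $2^{-l}M$. So for large $M$ the $L^k$ norm of the maximum is at most
$$\sum_{l>q}2^{l/k}C\sqrt{k2^{-l}M}+4\sqrt M\ll2^{-q/4}\sqrt{kM}.$$
The maximum exceeds $e$ times this bound with probability at most $e^{-k}\le(\log M)^{-2}$. This is summable over $M$, so Borel–Cantelli applies. ∎

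### Proof of Theorem 6: upper bound

By (7), Lemma 8 applies to $\zeta_n=\xi_n$. Fix $q\ge1$ and $0<\varepsilon<1$. For $M/2\le N<M$ there are at most $2^q$ values of $N'$, and (7) gives
$$\|S_{N'}\|_{k_M}\le\sigma_{N'}\|\gamma\|_{k_M}+\sqrt M .$$
The probability that $|S_{N'}|$ exceeds $e^{1/2+\varepsilon}$ times this bound is at most $(\log M)^{-1-2\varepsilon}$, which is summable over $M$.

Stirling's formula gives $\|\gamma\|_k\sim\sqrt{k/e}$. Also $|\sigma_N-\sigma_{N'}|\le\sqrt{V2^{-q}M}$. Together with Lemma 8, these estimates show that almost surely, for all large $N$,
$$|S_N|\le e^{2\varepsilon}\sigma_N\sqrt{2\log\log N}+O\big(2^{-q/4}\sqrt{N\log\log N}\big),$$
with implied constant independent of $q$ and $\varepsilon$. Letting $q\to\infty$ and $\varepsilon\to0$ shows that the limsup in (1) is at most zero.

### Proof of Theorem 6: lower bound

By symmetry it suffices to treat the plus sign. If $\liminf\sigma_N^2/N=0$, choose a subsequence along which $\sigma_N^2/N$ is summable. Along it $S_N/\sqrt N\to0$ almost surely, and we are done. So assume $\sigma_N^2\ge cN$ for large $N$, with $c>0$.

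Fix $0<\varepsilon<1$. Put $N_j=\lceil\exp(j^{1+\varepsilon})\rceil$ and $T_j=S_{N_j}/\sigma_{N_j}$. Let $J$ be large, $N=N_{2J}$ and $K=K(N)$, so that $K$ is comparable to a positive power of $J$. For $J<j<l\le2J$ we have $N_j\ge N^{1/4}$. By (6),
$$|\mathbb ET_jT_l|\ll\sqrt{N_j/N_l}\ll e^{-J^\varepsilon/2}.\tag{8}$$

Let $|s|+|s'|\le K^{1/4}$, and put $u=c^{-1/2}K^{1/4}$. Then $sT_j+s'T_l=uT$, where $T$ satisfies the hypotheses of Lemma 7. Taylor's formula with remainder of order $K$, Lemma 7 and (7) give
$$|\mathbb Ee^{iuT}-e^{-u^2v^2/2}|\le e^uN^{-1/20}+\frac{2u^K(\sqrt{VK}+1)^K}{K!}\ll e^{-K}.$$
Here $u^2v^2=s^2+s'^2+2ss'\,\mathbb ET_jT_l$. So (8) implies, for every $A>0$,
$$\mathbb Ee^{i(sT_j+s'T_l)}=e^{-(s^2+s'^2)/2}+O_A(J^{-A})\qquad(|s|+|s'|\le K^{1/4}).$$

Fix a nonzero $\phi\in C_c^\infty((0,1))$ with $0\le\phi\le1$. Put
$$\lambda=\sqrt{2(1-\varepsilon)\log J},\qquad p=\mathbb E\phi(\gamma-\lambda)=J^{-1+\varepsilon+o(1)}.$$
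The Fourier transform of $\phi$ decays faster than any power, and translation by $\lambda$ does not change its modulus. Fourier inversion therefore yields, for distinct $j,l\in(J,2J]$,
$$\mathbb E\phi(T_j-\lambda)=p+O(J^{-3}),\qquad\mathbb E\big[\phi(T_j-\lambda)\phi(T_l-\lambda)\big]=p^2+O(J^{-3}).$$

Hence $\Xi_J=\sum_{J<j\le2J}\phi(T_j-\lambda)$ has mean $Jp+o(1)$, which tends to infinity, and variance at most $Jp+o(1)$. By Chebyshev's inequality, $\mathbb P(\Xi_J=0)\to0$. So almost surely $\Xi_J>0$ for infinitely many $J$. For each such $J$, some $j\in(J,2J]$ has $T_j>\lambda$. Since $\log\log N_j\sim(1+\varepsilon)\log J$, we obtain
$$\limsup_{N\to\infty}\frac{S_N}{\sigma_N\sqrt{2\log\log N}}\ge\sqrt{\frac{1-\varepsilon}{1+\varepsilon}}\quad\text{a.s.}$$
Let $\varepsilon\to0$ and use $\sigma_N^2\le VN$. ∎

## 4. Proofs of Theorem 1 and Corollary 2

Sections 2 and 3 give a LIL for general arrays in $H$.

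**Proposition 9.** *Let $g_{n,i}\in H$ for $n\ge1$ and $1\le i\le\ell$. Suppose that $\#\{n:d(g,g_{n,i})\le D\}\le CD^C$ for all $g\in H$, all $i$ and all $D\ge1$. If $\|f_i\|_{\mathcal B}\le1$, then $Y_n=\prod_if_i\circ g_{n,i}$ satisfies the hypotheses of Theorem 6, with*
$$\Delta(n,m)=\min_{i,j}d(g_{n,i},g_{m,j}).$$

*Proof.* For large $b$, (G) follows from the hypothesis, and (D) is Proposition 5 applied to $k\ell$ group elements. ∎

The next lemma replaces the arguments in [RS] that use commutativity.

**Lemma 10.** **(i)** *For any $g,h\in H$ there are $\lambda\ge0$ and an integer $a\ge0$ with $\|g^rh^{-r}\|\asymp r^ae^{\lambda r}$ for $r\ge1$.*

**(ii)** *If $u$ is quasi-unipotent and $h$ is not, there are $c,C>0$ with $d(u^m,h^n)\ge c|n|-C$ for all $m,n\in\mathbb Z$.*

*Proof.* Identify group elements with their images under $\operatorname{Ad}$.

(i) The matrices $g^rh^{-r}$ form the orbit of the identity matrix under the linear map $B\mapsto gBh^{-1}$. The Jordan form of this map gives the asymptotics. We have $\lambda\ge0$ because the norms are at least one.

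(ii) Since $\det h=1$, the spectral radius of $h^n$ is at least $e^{c'|n|}$ for some $c'>0$. Write the Jordan decomposition $u=su_0$, where $u_0$ is unipotent and $s$ generates a bounded group. Put $D=d(u^m,h^n)$ and $B=u_0^mh^{-n}$. Then $\|B^{\pm1}\|\ll e^D$, and
$$u_0^mhu_0^{-m}=BhB^{-1}.$$
The left side is a matrix polynomial in $m$.

If it is nonconstant, then $|m|\ll e^{2D}$. Hence $e^{c'|n|}\le\|h^n\|=\|B^{-1}u_0^m\|\ll e^{C'D}$.

If it is constant, then $u_0$ commutes with $h$. Hence $B$ has the same eigenvalues as $h^{-n}$, and $e^{c'|n|}\le\|B\|\ll e^D$. ∎

In the rest of this section $g_{n,i}=h_i^{r_n}$. Except in (b), we normalise so that $\|f_i\|_{\mathcal B}\le1$. By the triangle inequality,
$$d(g,h^r)\le D\ \text{ and }\ d(g,h^s)\le D\quad\Longrightarrow\quad\|h^{r-s}\|\le e^{2D}.\tag{9}$$

**Proof of Theorem 1(a).** Each $\|h_i^r\|$ grows exponentially in $|r|$. By (9) and non-clustering, $\#\{n:d(g,h_i^{r_n})\le D\}\ll D$ for $D\ge1$, uniformly in $g$. So Proposition 9 and Theorem 6 apply to $F_n$. By (4) and exponential divergence,
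$$\sum_n\Big|\mu(F_n)-\prod_i\mu(f_i)\Big|\ll\sum_ne^{-c|r_n|}<\infty .$$
Thus $E_N$ differs from the centred sum by $O(1)$, and (1) follows. ∎

**Proof of Theorem 1(b).** Fix a point of $X$ and let $\rho$ be small. Choose a smooth $f$ with $0\le f\le1$ and $\|f\|_{\mathcal B}\ll\rho^{-1}$, equal to one on the $\rho$-ball about the point and supported in the $2\rho$-ball. Take all $f_i=f$, and put $\alpha=\rho^{\ell\dim X}$. The constants $c,C$ below do not depend on $\rho$.

By (4), $\mu(F_n)\le C\alpha$ and $\mu(F_n^2)\ge c\alpha$ for all but finitely many $n$. Discarding the exceptions changes $\sigma_N$ by a bounded amount. Since $F_n\ge0$, the remaining indices satisfy $\operatorname{Cov}(F_n,F_m)\ge-C^2\alpha^2$. Use this bound for the $O(D)$ indices $m$ with $\Delta(n,m)\le D$, and use (5) for the others. For $n\le N$ we get
$$\sum_{m\le N}\operatorname{Cov}(F_n,F_m)\ge c\alpha-CD\alpha^2-C\rho^{-2\ell}e^{-cD}.$$
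With $D=\alpha^{-1/2}$ and $\rho$ small enough, the right side is a positive constant. Summing over $n\le N$ gives $\liminf\sigma_N^2/N>0$. ∎

**Proof of Theorem 1(c).** Apply Lemma 10(i) to the pairs $h_i,h_j$, and to their inverses if $R=\mathbb Z$. Divergence then gives $\|h_i^rh_j^{-r}\|\gg1+|r|$ for $r\in R$ and $0\le i<j\le\ell$. By (4) and non-clustering,
$$|\mu(E_N)|\ll\sum_{n\le N}(1+|r_n|)^{-1/A_\ell}\ll N^{1-1/A_\ell}.$$
By (9), $\#\{m:\Delta(n,m)\le D\}\ll e^{2D}$. Taking $D=\frac14\log N$ and using (5), we get
$$\sigma_N^2\ll N^{3/2}+N^{2-1/(4B_{2\ell})}.$$
Hence $\|E_N\|_2\ll N^{1-\eta}$, where $\eta>0$ depends only on $A_\ell$ and $B_{2\ell}$.

Put $q=\lceil2/\eta\rceil$. Along $N=j^q$, Chebyshev's inequality and Borel–Cantelli give $E_N=O_x(N^{1-\eta/2})$ almost surely. Between consecutive such values, $E_N$ changes by $O(N^{1-1/q})$. So we may take $\varepsilon=1/q$. ∎

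**Proof of Theorem 1(d).** We may assume that some $h_i$ is not quasi-unipotent. By (9), Proposition 9 applies to $Y_n$. So (7) holds for $\xi_n=Y_n-\mu(Y_n)$. It suffices to verify the hypothesis of Lemma 8 for $\zeta_n=W_n\xi_n$.

Let $k=k_M$, and let $I\subset[1,M]$ be an interval with $|I|\ge\sqrt M$. Put $I'=\{n\in I:|r_n|\ge M^{1/4}\}$. The omitted indices contribute $O(M^{1/4})=O(\sqrt{|I|})$.

Let $n_1,\dots,n_k\in I'$. By Lemma 10(ii), the group elements occurring in the $Y_{n_a}$ are at distance $\gg M^{1/4}$ from those occurring in the $W_{n_a}$. With $t=2k\log M$ we have $B_{k\ell}t=M^{o(1)}$. Expanding $\prod_a\xi_{n_a}$ into $2^k$ terms and applying Proposition 5, we get, for large $M$,
$$\Big|\operatorname{Cov}\Big(\prod_aW_{n_a},\prod_a\xi_{n_a}\Big)\Big|\le2^kM^{-2k}.$$
Summing over the at most $M^k$ tuples gives
$$\int\Big(\sum_{n\in I'}W_n\xi_n\Big)^kd\mu\le1+\iint\Big(\sum_{n\in I'}W_n(y)\xi_n(x)\Big)^kd\mu(x)\,d\mu(y).$$
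For fixed $y$, apply (7) with $a_n=|I|^{-1/2}W_n(y)\mathbf 1_{I'}(n)$. The inner integral is at most $(C\sqrt{k|I|})^k$, as required. ∎

**Proof of Corollary 2.** Put $\Lambda(r,s)=\mu\big(\prod_i(f_i\circ h_i^r)(f_i\circ h_i^s)\big)$. By Lemma 10(i), there is an index $i$ for which $\|h_i^r\|$ grows fastest. For $1\le r\le s$ and every $j$ we then have
$$\|h_j^r\|\ll\|h_i^r\|\ll e^{-c(s-r)}\|h_i^s\|.$$
So $h_i^s$ is at distance at least $c(s-r)-C$ from every $h_j^r$. By exponential divergence, the same holds for every $h_j^s$ with $j\ne i$. Since $\mu(f_i)=0$, (5) gives $|\Lambda(r,s)|\ll e^{-c'|r-s|}$.

For fixed $m$, (4) applied to the functions $f_j\cdot f_j\circ h_j^m$ shows that $\Lambda(r,r+m)\to\chi(m)$ as $r\to\infty$. Recall that $\mu(E_N)=O(1)$. Dominated convergence and non-clustering now give
$$\sigma_N^2=\sum_{n,n'\le N}\chi(r_n-r_{n'})+o(N).$$

For $r_n=n$ this yields $\sigma_N^2/N\to\sum_m\chi(m)$. In the other two cases, for each fixed $m$, only $o(N)$ pairs of distinct indices $n,n'\le N$ satisfy $r_n-r_{n'}=m$. For polynomials this holds because the gaps tend to infinity, and for primes it follows from Brun's sieve. So $\sigma_N^2/N\to\chi(0)=\prod_i\|f_i\|_2^2$. Now apply (1). ∎

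## 5. Proof of Theorem 3

**(a)** Let $X=G/\Gamma$ be the nilmanifold. Use the $\theta$-Hölder norm in place of $\|\cdot\|_{\mathcal B}$, and put $\|h^n\|=L^{|n|}$, where $L>1$ is a Lipschitz constant for $h^{\pm1}$. Then (2) holds. Proposition 5 and Theorem 1(a) used the action only through (2) and Proposition 4, so it suffices to prove the latter.

By [GS, Theorem 1.1], $|\operatorname{Cov}(f\circ h^n,f')|\ll e^{-cn}$ for $n\ge0$ and functions of Hölder norm at most one. We combine this with Margulis's thickening argument. Split $\operatorname{Lie}(G)=\mathfrak p\oplus\mathfrak w$ according to whether the eigenvalues of $Dh$ have modulus $\le1$ or $>1$. Let $Y\in\mathfrak p$ and $Z\in\mathfrak w$ be independent random vectors with smooth bump densities at a small scale $\rho$.

Uniformly in $x$, the point $e^Ye^Zx$ has a density of Hölder norm $O(\rho^{-C})$. Also $|Dh^nY|\ll n^C\rho$ for $n\ge1$. Therefore
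$$\sup_x|\mathbb Ef(h^n(e^Zx))-\mu(f)|\ll(n^C\rho)^\theta+\rho^{-C}e^{-cn}.$$
Let $\Psi$ be a product of at most $k$ functions $f_i\circ h^{n_i}$, with $n_i\le0$ and $f_i$ of norm at most one. Then $|\Psi(e^Zx)-\Psi(x)|\ll k\rho^\theta$. Use the invariance of $\mu$ under $e^Z$, and take $\rho=e^{-\eta n}$ with $\eta$ small. This gives $|\operatorname{Cov}(\Psi,f\circ h^n)|\ll ke^{-c'n}$.

Removing the factors one at a time, starting with the latest, bounds the error in $k$-fold mixing by $Ck^2\exp(-c'\min_{i\ne j}|n_i-n_j|)$. This implies Proposition 4. ∎

**(b)** Order $m_1<\dots<m_\ell$. By telescoping the product, we may assume $\mu(f_1)=0$. Let $\mathcal A_s$ be the preimage of the $\sigma$-algebra of $X$ under $h^s$; these $\sigma$-algebras decrease with $s$. By duality, the hypothesis gives
$$\|\mathbb E[f_1\circ h^s\mid\mathcal A_{s+j}]\|_1\ll(1+j)^{-\delta}.$$
Put $s_n=m_1r_n$. Then $F_n$ is $\mathcal A_{s_n}$-measurable, and all its factors except the first are $\mathcal A_{s_n+r_n}$-measurable. Hence
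$$\|\mathbb E[F_n\mid\mathcal A_{s_n+j}]\|_1\ll(1+j)^{-\delta}\qquad(0\le j\le r_n).$$

Fix $M$ and put $q=\lceil M^{1/(1+\delta)}\rceil$. Discard the $O(q)$ terms with $r_n<q$. For the others, write $F_n=\zeta_n+\omega_n$ with $\omega_n=\mathbb E[F_n\mid\mathcal A_{s_n+q}]$. Then
$$\sum_{n\le M}\|\omega_n\|_1\ll Mq^{-\delta}\le q.$$

If $s_m=s_n+j$ with $j\ge0$, then $|\mathbb E\zeta_n\zeta_m|\ll\|\mathbb E[\zeta_n\mid\mathcal A_{s_n+j}]\|_1$. This vanishes for $j\ge q$ and is $O((1+j)^{-\delta})$ for $j<q$. By non-clustering, $\|\sum_{n\in I}\zeta_n\|_2^2\ll|I|q^{1-\delta}$ for every finite set $I$.

Decompose the partial sums of $\zeta_n$ into dyadic intervals. At each of the $O(\log M)$ scales, the maximum over intervals has $L^2$ norm $O((Mq^{1-\delta})^{1/2})=O(q)$. Altogether,
$$\Big\|\max_{N\le M}|E_N|\Big\|_1\ll M^{1/(1+\delta)}\log M .$$
Markov's inequality and Borel–Cantelli along the powers of two give the stated bound.

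For optimality, take $\ell=1$, $m_1=1$, $r_n=n$, and the Liverani–Saussol–Vaienti map with parameter $1/(1+\delta)$ and its absolutely continuous invariant probability measure. Hölder functions satisfy the hypothesis, by [Y]. If $f_1(0)\ne\mu(f_1)$, then $N^{-1/(1+\delta)}E_N$ converges in law to a nondegenerate stable distribution, by [G]. So no smaller exponent is possible. ∎
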